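\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{leftmargin=*,label=(\roman*),align=left}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rtil}{\widetilde{\R}}
\newcommand{\otilc}{\widetilde{\Omega}_c}
\newcommand{\gs}{\mathcal{G}}
\newcommand{\cinfty}{\mathcal{C}^\infty}
\newcommand{\sint}[1]{\langle#1\rangle}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cball}{\overline{B}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Generalized curves and characterizations of generalized smooth functions}
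\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse of the composition theorem for generalized smooth
functions, on a class of domains that includes all strongly internal sets.
Generalized smoothness can be tested along Colombeau curves if and only if the
domain is path connected. On every domain of the class, a separately smooth map
given by a net of arbitrary functions is generalized smooth. Whether
compatibility with idempotents can replace the net is independent of ZFC.
\end{abstract}
\maketitle

\section{Introduction}

A Colombeau generalized function (\cite{C,GKOS}) is determined by its values at
generalized points, and can thus be studied as an ordinary map. Giordano,
Kunzinger and Vernaeve \cite{GKV} developed this observation into the notion of
generalized smooth function (GSF). They proved that GSF form a subcategory of
the category of topological spaces, and that on compactly supported points they
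coincide with Colombeau generalized functions. The theory has since acquired a
notion of compactness (\cite{GK}), an extensive calculus, gluing theorems and a
topos (\cite{Topos}).

A GSF is defined by the existence of a net of smooth functions with moderate
derivatives, and one would like to recognize the existence of such a net from
the map itself. Two earlier results come close to this problem. The
differential calculus of Aragona, Fernandez and Juriaans \cite{AFJ} makes no
reference to representing nets, but it admits more maps: the indicator function
of the infinitesimals is smooth in their sense and is not a GSF (cf.\
\cite[Ex.~24]{GKV}). Oberguggenberger and Vernaeve \cite{OV} represent every
internal map with sharply bounded domain and range by a net of smooth
functions, but obtain no bounds for the derivatives. To our knowledge, neither
a characterization of GSF among all maps nor a converse of the composition
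theorem has been available.

This paper treats both questions on $\sigma$-domains, i.e.\ on sharply open
sets that are increasing unions of countably many functionally compact sets.
Among them are all non-empty strongly internal sets and all domains of
Colombeau generalized functions. We first show that a map on a $\sigma$-domain
is a GSF as soon as it is given by a net of arbitrary functions and has
derivatives of all orders in each variable separately
(Thm.~\ref{thm:separate}). From this we deduce an analogue of Boman's theorem
(\cite{Boman,KM}): on a path connected $\sigma$-domain, an arbitrary map $f$ is
a GSF if and only if $f\circ c$ is a Colombeau generalized function for every
Colombeau curve $c$ (Thm.~\ref{thm:Boman}). On these domains the category of
\cite{GKV} therefore cannot be enlarged without changing the Colombeau algebra
of the line (Cor.~\ref{cor:maximal}). The result fails on every $\sigma$-domain
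that is not path connected, and also on some convex open set that is not a
$\sigma$-domain (Ex.~\ref{exa:convex}). Domains that are not open are not
considered.

The most satisfactory statement would mention neither nets nor test curves. It
would say that the GSF on a $\sigma$-domain are precisely the separately smooth
maps that are compatible with the idempotents of the ring of generalized
numbers. We prove that this statement is independent of ZFC. It is false under
the continuum hypothesis, and true after adding sufficiently many Cohen reals
(Thm.~\ref{thm:independence}).

Maps compatible with idempotents are analogues of the coordinate-respecting
maps of De Bondt, Farah and Vignati \cite{DFV}. Under forcing axioms, De Bondt
and Vignati \cite{DV} proved a lifting theorem for such maps between reduced
products of sequences of separable metric spaces. It does not directly cover
our situation, in which the uncountable index set leads to non-separable
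spaces. Our two set-theoretic arguments adapt methods known from coherent
families of functions: a recursion under the continuum hypothesis as in
\cite{MP}, and a $\Delta$-system argument for Cohen forcing of the kind used in
\cite{Kamo,BHL,LZ}.

\section{Basic notions}

We refer to \cite{GKOS,GKV} for background. Let $I=(0,1]$ and
$\N=\{0,1,2,\dots\}$. A net $(x_\eps)_{\eps\in I}$ in $\R^n$ is \emph{moderate}
if $|x_\eps|=O(\eps^{-N})$ as $\eps\to0$ for some $N$, and \emph{negligible} if
$|x_\eps|=O(\eps^q)$ for all $q$. Moderate nets modulo negligible ones form
$\Rtil^n$. The class of $(x_\eps)$ is $[x_\eps]$, and $\rho:=[\eps]$. We put
$|[x_\eps]|:=[|x_\eps|]$, and $x\le y$ means that this inequality holds for
suitable representatives. The sets
\[
\cball_m(x):=\{y\in\Rtil^n\mid |y-x|\le\rho^m\}\qquad(m\in\N)
\]
are a neighborhood base at $x$ for the \emph{sharp topology}, the only topology
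we use on $\Rtil^n$. The standard basis of $\R^n$ is $v_1,\dots,v_n$, and
$\cont:=2^{\aleph_0}$. We fix $\theta\in\cinfty(\R,[0,1])$ with $\theta(t)=0$
for $t\le0$ and $\theta(t)=1$ for $t\ge1$.

For $S\subseteq I$, let $e_S\in\Rtil$ be the class of the characteristic
function of $S$. It is non-zero exactly when $0\in\overline S$, and then we call
$S$ \emph{cofinal}. The equation $e_Sx=e_Sy$ means that $x$ and $y$ have
representatives that agree on $S$. If $|x|\le\rho^q$ fails, then
$e_T|x|\ge e_T\rho^q$ for some cofinal $T$. A set $X$ is \emph{closed under
finite interleaving} if $e_Sx+e_{S^c}y\in X$ for all $x,y\in X$ and
$S\subseteq I$.

For a net of sets $A_\eps\subseteq\R^n$, the internal set $[A_\eps]$ and the
strongly internal set $\sint{A_\eps}$ can be described as follows (\cite{OV},
\cite[Thm.~8]{GKV}):
\begin{align*}
[x_\eps]\in[A_\eps]&\iff (d(x_\eps,A_\eps))\text{ is negligible},\\
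[x_\eps]\in\sint{A_\eps}&\iff \exists q\in\N:\ d(x_\eps,A_\eps^c)>\eps^q
\text{ for small }\eps.
\end{align*}
A \emph{compact net} is a net $(K_\eps)$ of non-empty compact subsets of $\R^n$
such that $\max_{x\in K_\eps}|x|$ is moderate. The set $K=[K_\eps]$ is then
called \emph{functionally compact} (\cite{GK}). Each of its points has a
representative with $x_\eps\in K_\eps$ for all $\eps$. We say that $(K_\eps)$ is
a compact net \emph{in $X$} if $K\subseteq X$, and we write
\[
K_\eps^m:=\{x\in\R^n\mid d(x,K_\eps)\le\eps^m\}.
\]
Two elementary principles for compact nets will be used throughout.
\begin{enumerate}
\item[(S)] Suppose that for every choice of $x_\eps\in K_\eps$ a property
$\mathcal P_\eps(x_\eps)$ holds for small $\eps$. Then, for small $\eps$, it
holds at all points of $K_\eps$. Likewise, if $(h_\eps(x_\eps))$ is moderate
(resp.\ negligible) for every such choice, then so is $\sup_{K_\eps}|h_\eps|$.
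\item[(P)] If $T_m$ ($m\in\N$) are cofinal, there are pairwise disjoint cofinal
sets $S_m\subseteq T_m$. Given $x_m\in K$, there is then $x\in K$ with
$e_{S_m}x=e_{S_m}x_m$ for all $m$.
\end{enumerate}
For (S), choose a point violating $\mathcal P_\eps$ whenever there is one,
resp.\ a point where
$|h_\eps|\ge\min(\frac12\sup_{K_\eps}|h_\eps|,\exp(1/\eps))$. For (P), choose
$\eps_k\in T_{m(k)}$ strictly decreasing to $0$, where $m(k)$ takes each value
infinitely often. Put $S_m:=\{\eps_k\mid m(k)=m\}$ and patch representatives
lying in $K_\eps$.

Let $X\subseteq\Rtil^n$ and $Y\subseteq\Rtil^d$. A map $f:X\to Y$ is a
\emph{GSF} if there are $u_\eps\in\cinfty(\R^n,\R^d)$ such that, for every
representative $(x_\eps)$ of every $x\in X$, all nets
$(\partial^\alpha u_\eps(x_\eps))$ are moderate and $f(x)=[u_\eps(x_\eps)]$
(\cite[Def.~27, Lem.~28]{GKV}). We then write $f=[u_\eps(-)]$. This is a
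condition on the components of $f$, so we mostly consider $Y=\Rtil$.
Compositions of GSF are GSF (\cite[Thm.~39]{GKV}). For open
$\Omega\subseteq\R^n$, let $\otilc$ be the union of the sets $[K]$ with
$K\subseteq\Omega$ compact. The special Colombeau algebra $\gs(\Omega)$ is the
algebra of GSF $\otilc\to\Rtil$ (\cite[Thm.~37]{GKV}), and
$\Omega\mapsto\gs(\Omega)$ is a sheaf.

\section{Maps compatible with idempotents}

We begin with the domains on which we shall work.

\begin{defn}
A \emph{$\sigma$-domain} is a sharply open subset of $\Rtil^n$ that is the union
of an increasing sequence of functionally compact sets.
\end{defn}

Like internal sets, $\sigma$-domains are closed under finite interleaving.

\begin{example}\
\begin{enumerate}
\item Every non-empty strongly internal set $\sint{A_\eps}$, in particular
$\Rtil^n$, is a $\sigma$-domain. It is open, and it is exhausted by the internal
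sets generated by $\{x\mid |x|\le\eps^{-m},\ d(x,A_\eps^c)\ge\eps^m\}$ for
large $m$.
\item For $\Omega\neq\emptyset$ open, a compact exhaustion of $\Omega$ shows
that $\otilc$ is a $\sigma$-domain.
\end{enumerate}
\end{example}

\begin{lem}\label{lem:exhaustion}
Let $X$ be a $\sigma$-domain.
\begin{enumerate}
\item If $(K_\eps)$ is a compact net in $X$, then so is $(K_\eps^m)$ for large
$m$.
\item There are compact nets $(L_{j,\eps})$ in $X$, $j\in\N$, with
$L_{j,\eps}\subseteq L_{j+1,\eps}$ for all $j$ and $\eps$, such that every
compact net $(K_\eps)$ in $X$ satisfies $K_\eps\subseteq L_{j,\eps}$ for some
$j$ and all small $\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be the increasing union of the functionally compact sets
$A_j=[A_{j,\eps}]$, and let $(K_\eps)$ be a compact net in $X$. We claim that
\begin{equation}\label{eq:absorb}
[K_\eps^j]\subseteq A_j\quad\text{for some }j.
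\end{equation}
Otherwise, for each $j$ there are $x_{j,\eps}\in K_\eps$, points $z_{j,\eps}$
with $|z_{j,\eps}-x_{j,\eps}|\le\eps^j$, a number $q_j$ and a cofinal set $S_j$
such that
\[
d(z_{j,\eps},A_{j,\eps})\ge\eps^{q_j}\qquad(\eps\in S_j).
\]
By (P) we may take the $S_j$ pairwise disjoint. Choose $x_\eps\in K_\eps$ with
$x_\eps=x_{j,\eps}$ on $S_j$, and choose $M$ with
$\cball_M([x_\eps])\subseteq X$. Put $z_\eps:=z_{j,\eps}$ if $\eps\in S_j$ with
$j\ge M$, and $z_\eps:=x_\eps$ otherwise. Then $[z_\eps]\in X$, so
$[z_\eps]\in A_j$ for some $j\ge M$. This contradicts the choice of $S_j$, and
proves \eqref{eq:absorb} and (i).

For (ii), choose $m_l$ with $[A_{l,\eps}^{m_l}]\subseteq X$ and put
$L_{j,\eps}:=\bigcup_{l\le j}A_{l,\eps}^{m_l}$. These nets are in $X$ because
$X$ is closed under finite interleaving. If $j$ is as in \eqref{eq:absorb}, then
$\sup_{x\in K_\eps}d(x,A_{j,\eps})$ is negligible by (S). Thus
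$K_\eps\subseteq L_{j,\eps}$ for small $\eps$.
\end{proof}

The next definition isolates two properties of GSF that do not involve
derivatives.

\begin{defn}
Let $X\subseteq\Rtil^n$. A map $f:X\to\Rtil$ is called
\begin{enumerate}
\item \emph{compatible} (with idempotents) if $e_Sx=e_Sy$ implies
$e_Sf(x)=e_Sf(y)$, for all $x,y\in X$ and $S\subseteq I$;
\item \emph{representable} if there are arbitrary functions $g_\eps:\R^n\to\R$
such that $(g_\eps(x_\eps))$ is a representative of $f(x)$ whenever $(x_\eps)$
is a representative of $x\in X$.
\end{enumerate}
\end{defn}

Every GSF is representable, and every representable map is compatible. On a
$\sigma$-domain, compatibility is the identity
\[
f(e_Sx+e_{S^c}y)=e_Sf(x)+e_{S^c}f(y).
\]
Compatibility alone already forces uniform estimates. Part (i) below extends the
uniform continuity of internal maps proved in \cite{OV}, by a variant of the
same argument.

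\begin{lem}\label{lem:uniform}
Let $K$ be functionally compact, let $f,f_m:K\to\Rtil$ be compatible, and let
$q\in\N$.
\begin{enumerate}
\item There is $m$ such that $|f(x)-f(y)|\le\rho^q$ for all $x,y\in K$ with
$|x-y|\le\rho^m$.
\item If $f_m(x)\to0$ for every $x\in K$, then $|f_m|\le\rho^q$ on $K$ for all
large $m$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): Suppose not. For each $m$ we find $x_m,y_m\in K$ with
$|x_m-y_m|\le\rho^m$, and a cofinal $T_m$ with
$e_{T_m}|f(x_m)-f(y_m)|\ge e_{T_m}\rho^q$. Apply (P) in $K\times K$. By
compatibility, the resulting $x,y\in K$ satisfy
\[
e_{S_m}|x-y|\le\rho^m,\qquad e_{S_m}|f(x)-f(y)|\ge e_{S_m}\rho^q\qquad(m\in\N).
\]
Write $x-y=[z_\eps]$ and $f(x)-f(y)=[w_\eps]$. Choose $\eps_m\in S_m$ strictly
decreasing to $0$ such that $|z_{\eps_m}|\le2\eps_m^m$ and
$|w_{\eps_m}|\ge\eps_m^q/2$. For $S:=\{\eps_m\mid m\in\N\}$ we get $e_Sx=e_Sy$
but $e_Sf(x)\ne e_Sf(y)$, a contradiction.

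(ii): Otherwise, for infinitely many $m$ there are $x_m\in K$ and a cofinal
$T_m$ with $e_{T_m}|f_m(x_m)|\ge e_{T_m}\rho^q$. The point $x$ given by (P)
satisfies $e_{S_m}|f_m(x)|\ge e_{S_m}\rho^q$ for these $m$, so
$f_m(x)\not\to0$.
\end{proof}

Representing nets will be constructed by approximation and gluing.

\begin{lem}\label{lem:represent}\
\begin{enumerate}
\item Let $(K_\eps)$ be a compact net and $f:[K_\eps]\to\Rtil$. Suppose that for
each $q\in\N$ there are functions $g^q_\eps:K_\eps\to\R$ such that, for every
choice of $x_\eps\in K_\eps$, the net $(g^q_\eps(x_\eps))$ is moderate and
\[
\bigl|f([x_\eps])-[g^q_\eps(x_\eps)]\bigr|\le\rho^q.
\]
Then $f$ is representable.
\item A map on a $\sigma$-domain is representable if its restriction to every
functionally compact subset is representable.
\end{enumerate}
\end{lem}

\begin{proof}
(i): By (S) there are $\eta_q\le1/2$, strictly decreasing to $0$, such that
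$|g^q_\eps-g^{q+1}_\eps|\le3\eps^q$ on $K_\eps$ for $\eps\le\eta_q$. Put
$g_\eps:=g^q_\eps$ for $\eta_{q+1}<\eps\le\eta_q$, and $g_\eps:=0$ for
$\eps>\eta_0$. Then $|g_\eps-g^q_\eps|\le6\eps^q$ for all $\eps\le\eta_q$. Hence
$f([x_\eps])=[g_\eps(x_\eps)]$ whenever $x_\eps\in K_\eps$. It remains to
compose $g_\eps$ with a nearest point map $\R^n\to K_\eps$.

(ii): The map $f$ is compatible, since any two points of its domain $X$ lie in a
common functionally compact subset. Take $(L_{j,\eps})$ from
Lemma~\ref{lem:exhaustion}, and let $(g_{j,\eps})$ represent $f$ on
$[L_{j,\eps}]$. Put $g_\eps(z):=g_{j,\eps}(z)$ for the least $j$ with
$z\in L_{j,\eps}$, and $g_\eps(z):=0$ if there is no such $j$.

Let $x=[x_\eps]\in X$. As $(\{x_\eps\})$ is a compact net in $X$, there is $J$
with $x_\eps\in L_{J,\eps}$ for small $\eps$. For $j\le J$, let $S_j$ be the set
of those $\eps$ for which $j$ is the least index with $x_\eps\in L_{j,\eps}$.
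Choose $y_\eps\in L_{j,\eps}$ with $y_\eps=x_\eps$ on $S_j$. Then
$e_{S_j}f(x)=e_{S_j}[g_{j,\eps}(y_\eps)]$, and
$g_{j,\eps}(y_\eps)=g_\eps(x_\eps)$ on $S_j$. Summing over $j\le J$ gives
$f(x)=[g_\eps(x_\eps)]$.
\end{proof}

\section{Separately smooth maps}

We shall need only a very weak notion of differentiability.

\begin{defn}
Let $X\subseteq\Rtil^n$ be sharply open and $f:X\to\Rtil$. We put
\[
D_{i,m}f(x):=\rho^{-m}\bigl(f(x+\rho^mv_i)-f(x)\bigr),\qquad
\partial_if(x):=\lim_{m\to\infty}D_{i,m}f(x),
\]
provided the limit exists. We call $f$ \emph{separately smooth} if the iterated
derivatives $\partial_i^kf$ exist at every point of $X$, for all $i\le n$ and
$k\in\N$.
\end{defn}

No continuity, no mixed derivatives and no bounds are required. Maps that are
infinitely differentiable in the sense of \cite{AFJ} are separately smooth. So
is every GSF $f=[u_\eps(-)]$. Indeed, if $\cball_M([x_\eps])\subseteq X$, then
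the supremum of $|\partial_i^2u_\eps(y)|$ over $|y-x_\eps|\le\eps^M$ is moderate
by (S). Taylor's formula gives $\partial_if=[\partial_iu_\eps(-)]$, which is
again a GSF.

\begin{lem}\label{lem:derivative}
Let $X$ be a $\sigma$-domain and let $f:X\to\Rtil$ be representable. If
$\partial_if$ exists on $X$, then it is representable, and
$D_{i,m}f\to\partial_if$ uniformly on every functionally compact $K\subseteq X$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:exhaustion}(i), $D_{i,m}f$ is defined on all of $K$ for large
$m$. It is representable there, hence compatible. Thus its pointwise limit
$\partial_if$ is compatible on $K$, and the convergence is uniform by
Lemma~\ref{lem:uniform}(ii). Now apply both parts of Lemma~\ref{lem:represent}.
\end{proof}

Mixed derivatives will be controlled by the following classical estimate.

\begin{lem}\label{lem:mixed}
For $\alpha\in\N^n$ there is $C>0$ such that all $w\in\cinfty(\R^n)$ satisfy
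\[
|\partial^\alpha w(0)|\le C\max_{i\le n}\ \max_{k\le|\alpha|+n+1}\
\sup_{|y|\le1}|\partial_i^kw(y)|.
\]
\end{lem}

\begin{proof}
Let $r:=|\alpha|+n+1$ and $W:=\chi w$, where $\chi$ is a fixed smooth function
supported in the unit ball and equal to $1$ near $0$. Since
$(1+|\xi|)^r\le C_1(1+\sum_i|\xi_i|^r)$, Fourier inversion gives
\[
|\partial^\alpha w(0)|\le C_2\sup_\xi\,(1+|\xi|)^r|\widehat W(\xi)|
\le C_3\Bigl(\|W\|_{L^1}+\sum_i\|\partial_i^rW\|_{L^1}\Bigr).
\]
The Leibniz rule in the $i$-th variable completes the proof.
\end{proof}

In classical analysis, a separately smooth function need not even be continuous.
For generalized points the situation is different.

\begin{thm}\label{thm:separate}
A map $f:X\to\Rtil$ on a $\sigma$-domain is a GSF if and only if it is
representable and separately smooth.
\end{thm}

\begin{proof}
Necessity was noted above. For sufficiency, Lemma~\ref{lem:derivative} provides
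nets $(g^{i,k}_\eps)$ representing $\partial_i^kf$, where $g^{i,0}_\eps=g_\eps$
represents $f$. Rounding the coordinates of $x_\eps$ down to multiples of
$\exp(-1/\eps)$ does not change $[x_\eps]$. After composing with this rounding,
we may therefore assume that all $g^{i,k}_\eps$ are Borel measurable and locally
bounded. Fix a smooth $\phi\ge0$ supported in the unit ball with $\int\phi=1$,
and put $\phi_{m,\eps}(y):=\eps^{-mn}\phi(y/\eps^m)$.

\emph{Step 1: regularization at a fixed scale.} Let $(K_\eps)$ and $(K_\eps^M)$
be compact nets in $X$, and let $m>M$. Fix $i\le n$ and $r,s\in\N$, and
abbreviate
\[
G:=g^{i,s}_\eps,\qquad H:=g^{i,s+1}_\eps,\qquad\psi:=\partial_i^r\phi_{m,\eps}.
\]
We claim that
\begin{equation}\label{eq:parts}
\sup_{K_\eps}|G*\partial_i\psi-H*\psi|\quad\text{is negligible.}
\end{equation}
Let $h:=\eps^l$ with $l\ge m$, and write $\delta_hG(y):=(G(y+hv_i)-G(y))/h$.
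Then
\[
G*\partial_i\psi-H*\psi=G*(\partial_i\psi-\delta_h\psi)+(\delta_hG-H)*\psi.
\]
For $\eps\le1/2$, both $\psi$ and $\partial_i\psi-\delta_h\psi$ are supported in
$\{|y|\le\eps^M\}$. Moreover,
\[
\|\psi\|_{L^1}=O(\eps^{-rm}),\qquad
\|\partial_i\psi-\delta_h\psi\|_{L^1}\le h\|\partial_i^2\psi\|_{L^1}
=O(\eps^{l-(r+2)m}).
\]
By (S), $\sup_{K_\eps^M}|G|=O(\eps^{-N})$ for some $N$. Given $q$,
Lemma~\ref{lem:derivative} and (S) show that
$\sup_{K_\eps^M}|\delta_hG-H|=O(\eps^q)$ for all large $l$. The supremum in
\eqref{eq:parts} is thus $O(\eps^{l-(r+2)m-N}+\eps^{q-rm})$. As $q$ and $l$ can
be taken arbitrarily large, the claim follows.

Adding these estimates for $r+s=k-1$, we see that
$\partial_i^k(g_\eps*\phi_{m,\eps})-g^{i,k}_\eps*\phi_{m,\eps}$ is uniformly
negligible on $K_\eps$. On $K_\eps$, the second term is bounded by
$\sup_{K_\eps^M}|g^{i,k}_\eps|$. This bound is moderate and does not depend on
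$m$.

\emph{Step 2: choice of the scale.} Apply Step 1 to the nets $(L_{j,\eps})$ of
Lemma~\ref{lem:exhaustion}. We obtain numbers $M_j$ and $N_{j,k}$ such that, for
each $m>M_j$,
\begin{equation}\label{eq:pure}
\max_{i\le n}\ \sup_{L_{j,\eps}}|\partial_i^k(g_\eps*\phi_{m,\eps})|
\le\eps^{-N_{j,k}}
\end{equation}
for small $\eps$. Choose $1=\eta_0>\eta_1>\cdots$ tending to $0$ such that
\eqref{eq:pure} holds whenever $\eps\le\eta_m$, $j,k\le m$ and $M_j<m$. Put
\[
m(\eps):=m\quad\text{for }\eta_{m+1}<\eps\le\eta_m,\qquad
u_\eps:=g_\eps*\phi_{m(\eps),\eps}\in\cinfty(\R^n).
\]
Then $m(\eps)\to\infty$. For all $i$, $j$ and $k$ it follows that
$\sup_{L_{j,\eps}}|\partial_i^ku_\eps|\le\eps^{-N_{j,k}}$ for small $\eps$.

\emph{Step 3: the net $(u_\eps)$ defines $f$.} Let $x=[x_\eps]\in X$ and
$\cball_M(x)\subseteq X$. For some $j$ and all small $\eps$, the ball
$\{|y-x_\eps|\le\eps^M\}$ lies in $L_{j,\eps}$. Lemma~\ref{lem:mixed}, applied
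to $w(y)=u_\eps(x_\eps+\eps^My)$, shows that all nets
$(\partial^\alpha u_\eps(x_\eps))$ are moderate. Finally,
\[
|u_\eps(x_\eps)-g_\eps(x_\eps)|
\le\sup_{|y-x_\eps|\le\eps^{m(\eps)}}|g_\eps(y)-g_\eps(x_\eps)|.
\]
Every net with $|y_\eps-x_\eps|\le\eps^{m(\eps)}$ represents $x$, so the
right-hand side is negligible by (S). Hence $f(x)=[u_\eps(x_\eps)]$.
\end{proof}

\section{Smoothness along generalized curves}

In this section the representing net is no longer assumed. We shall recover it
from curves that pass close to every point of a functionally compact set.

\begin{defn}
Let $X\subseteq\Rtil^n$.
\begin{enumerate}
\item A \emph{curve in $X$} is an element $c=[c_\eps(-)]$ of $\gs(\R)^n$ with
$c(\Rtil_c)\subseteq X$.
\item $X$ is \emph{path connected} if for all $x,y\in X$ there is a curve $c$ in
$X$ with $c(0)=x$ and $c(1)=y$.
\item A map $f:X\to\Rtil$ is \emph{smooth along curves} if $f\circ c\in\gs(\R)$
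for every curve $c$ in $X$.
\end{enumerate}
\end{defn}

By the composition theorem, every GSF is smooth along curves.

\begin{lem}\label{lem:lines}
If $X$ is sharply open and $f:X\to\Rtil$ is smooth along curves, then $f$ is
separately smooth.
\end{lem}

\begin{proof}
Let $\cball_M(x)\subseteq X$. Take $\chi\in\cinfty(\R,[-1,1])$ with $\chi(t)=t$
for $|t|\le1/2$. Then $c(t):=x+\rho^M\chi(t)v_i$ is a curve in $X$, so
$w:=f\circ c$ is a GSF. On an open neighborhood of $s=0$ we have
$f(x+sv_i)=w(\rho^{-M}s)$. By induction, $\partial_i^kf(x+sv_i)$ exists there
and equals $\rho^{-kM}w^{(k)}(\rho^{-M}s)$.
\end{proof}

\begin{lem}\label{lem:tour}
Let $(C_\eps)$ be a compact net of connected sets, let $x,y\in[C_\eps]$ and let
$m\in\N$. There is a curve $c=[c_\eps(-)]$ in $[C_\eps^m]$ with $c(0)=x$ and
$c(1)=y$ such that each point of $C_\eps$ has distance at most $\eps^m$ from
$c_\eps([0,1])$.
\end{lem}

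\begin{proof}
Choose representatives $x_\eps,y_\eps\in C_\eps$. Let $Z_\eps\subseteq C_\eps$
be maximal among the subsets whose points have mutual distances at least
$\eps^m/2$. Comparing volumes shows that its cardinality $\#Z_\eps$ is moderate.
The open balls of radius $\eps^m/2$ centered in $Z_\eps$ cover the connected set
$C_\eps$. Joining points at distance less than $\eps^m$ therefore turns $Z_\eps$
into a connected graph.

Walk once around a spanning tree, starting near $x_\eps$, and then along the
tree to a vertex near $y_\eps$. This gives points
$z_0=x_\eps,z_1,\dots,z_r=y_\eps$ of $C_\eps$ that include all of $Z_\eps$, with
$|z_l-z_{l-1}|\le\eps^m$ and $1\le r\le3\,\#Z_\eps+2$. Put
\[
c_\eps(t):=z_0+\sum_{l=1}^r\theta(rt-l+1)(z_l-z_{l-1}).
\]
Then $c_\eps(l/r)=z_l$, and $c_\eps(\R)$ is the polygon through the $z_l$, which
lies in $C_\eps^m$. For $k\ge1$ we have $|c_\eps^{(k)}|\le r^k\sup|\theta^{(k)}|$,
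which is moderate.
\end{proof}

\begin{lem}\label{lem:connected}
A $\sigma$-domain $X$ is path connected if and only if for every compact net
$(K_\eps)$ in $X$ there is a compact net $(C_\eps)$ of connected sets in $X$
with $K_\eps\subseteq C_\eps$ for small $\eps$.
\end{lem}

\begin{proof}
For sufficiency, take $K_\eps=\{x_\eps,y_\eps\}$ and use
Lemmas~\ref{lem:exhaustion}(i) and~\ref{lem:tour}.

Conversely, let $X$ be path connected. With the notation of
Lemma~\ref{lem:exhaustion}, choose $j_0$ such that
$K_\eps\subseteq L_{j_0,\eps}$ for small $\eps$. It suffices to find $j$ such
that $K_\eps$ lies in a single component of $L_{j,\eps}$ for small $\eps$.
Suppose there is none. Then there are $\eps_j$ ($j\ge j_0$) strictly decreasing
to $0$, and points $x_{\eps_j},y_{\eps_j}\in K_{\eps_j}$ in different components
of $L_{j,\eps_j}$. Complete them to nets $x_\eps,y_\eps\in K_\eps$, and let $c$
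be a curve in $X$ from $[x_\eps]$ to $[y_\eps]$.

Let $P_\eps$ be the union of $c_\eps([0,1])$, the segment from $x_\eps$ to
$c_\eps(0)$, and the segment from $c_\eps(1)$ to $y_\eps$. Both segments have
negligible length, so $(P_\eps)$ is a compact net in $X$. Hence
$P_\eps\subseteq L_{j,\eps}$ for some $j$ and all small $\eps$. For large $l$,
the connected set $P_{\eps_l}\subseteq L_{l,\eps_l}$ then contains $x_{\eps_l}$
and $y_{\eps_l}$, a contradiction.
\end{proof}

\begin{example}\
\begin{enumerate}
\item If $X$ is convex, i.e.\ $x+t(y-x)\in X$ for all $x,y\in X$ and
$t\in\Rtil$ with $0\le t\le1$, then the curves $x+\theta(t)(y-x)$ show that $X$
is path connected. This applies to $\Rtil^n$ and $\Rtil_c$.
\item If $\Omega$ is open and connected, then $\otilc$ is path connected. Indeed,
each compact subset of $\Omega$ lies in a connected one, so
Lemma~\ref{lem:tour} applies.
\end{enumerate}
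\end{example}

We can now determine the $\sigma$-domains on which the composition theorem has a
converse.

\begin{thm}\label{thm:Boman}
For a $\sigma$-domain $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is path connected.
\item A map $f:X\to\Rtil$ is a GSF if and only if it is smooth along curves.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Let $f$ be smooth along curves. We first show that $f$
is compatible. Suppose that $e_Sx=e_Sy$, and let $c$ be a curve in $X$ from $x$
to $y$. Then $c(e_S)=e_Sy+e_{S^c}x=x$. Since the GSF $f\circ c$ is compatible,
\[
e_Sf(x)=e_S(f\circ c)(e_S)=e_S(f\circ c)(1)=e_Sf(y).
\]

Next, let $(C_\eps)$ be a compact net of connected sets in $X$, and choose $M$
with $[C_\eps^M]\subseteq X$. Given $q$, Lemma~\ref{lem:uniform}(i) provides
$m\ge M$ such that $|f(x)-f(y)|\le\rho^q$ whenever $x,y\in[C_\eps^M]$ and
$|x-y|\le\rho^m$. Take a curve $c$ from Lemma~\ref{lem:tour} for this $m$, and
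write $f\circ c=[w_\eps(-)]$. For $z\in C_\eps$ choose $t_\eps(z)\in[0,1]$ with
$|c_\eps(t_\eps(z))-z|\le\eps^m$, and put $g_\eps^q(z):=w_\eps(t_\eps(z))$.

If $x_\eps\in C_\eps$, $x:=[x_\eps]$ and $t:=[t_\eps(x_\eps)]$, then
$[g^q_\eps(x_\eps)]=f(c(t))$ and $|c(t)-x|\le\rho^m$. Hence
$|f(x)-[g^q_\eps(x_\eps)]|\le\rho^q$. By Lemma~\ref{lem:represent}(i), $f$ is
representable on $[C_\eps]$. By Lemmas~\ref{lem:connected}
and~\ref{lem:represent}(ii), it is representable on $X$. It is also separately
smooth by Lemma~\ref{lem:lines}, so Thm.~\ref{thm:separate} shows that it is a
GSF.

(ii) $\Rightarrow$ (i): Fix $x\in X$, and let $P$ be the set of all $b(1)$,
where $b$ is a curve in $X$ with $b(0)=x$. A curve $c$ in $X$ that meets $P$
lies entirely in $P$. To see this, let $c(s)=b(1)$ and $t\in\Rtil_c$, and
consider
\[
\tau\mapsto b(\theta(2\tau))+c\bigl(s+\theta(2\tau-1)(t-s)\bigr)-c(s).
\]
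Its values are finite interleavings of values of $b$ and $c$. So it is a curve
in $X$, and it joins $x$ to $c(t)$.

The indicator function $f$ of $P$ is thus constant along each curve. By (ii) it
is a GSF, hence compatible. Suppose that $y\in X\setminus P$, and choose $S$
such that $S$ and $S^c$ are both cofinal. Then
$f(e_Sx+e_{S^c}y)=e_S\notin\{0,1\}$, which is absurd. Hence $P=X$.
\end{proof}

In particular, for connected $\Omega$ the algebra $\gs(\Omega)$ consists of all
maps $\otilc\to\Rtil$ that are smooth along curves. The theorem also gives a
categorical form of the maximality of GSF.

\begin{cor}\label{cor:maximal}
Let $\mathcal K$ be a category whose objects are the path connected
$\sigma$-domains and whose arrows are maps, composed as usual. Suppose that all
GSF between objects are arrows, and that every arrow $\Rtil_c\to\Rtil$ belongs
to $\gs(\R)$. Then every arrow of $\mathcal K$ is a GSF.
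\end{cor}

\begin{proof}
Let $f:X\to Y$ be an arrow, $c$ a curve in $X$ and $p:Y\to\Rtil$ a coordinate
projection. Then $p\circ f\circ c$ is an arrow $\Rtil_c\to\Rtil$. So $p\circ f$
is smooth along curves, and Thm.~\ref{thm:Boman} applies.
\end{proof}

The countable exhaustion cannot be omitted, even for convex open subsets of
$\Rtil$.

\begin{example}\label{exa:convex}
Let $\mathcal A$ be a family of $\cont$ infinite subsets of
$\{1/j\mid j\ge1\}$ with pairwise finite intersections. For finite
$\mathcal F\subseteq\mathcal A$, put $S(\mathcal F):=\bigcup\mathcal F$ and
\[
X_{\mathcal F}:=\{[x_\eps]\in\Rtil\mid x_\eps\to0\text{ as }\eps\to0,\
\eps\notin S(\mathcal F)\}.
\]
The directed union $X$ of these sets is sharply open and convex. For
$\mathcal B\subseteq\mathcal A$, define
\[
f_{\mathcal B}(x):=e_{S(\mathcal F\cap\mathcal B)}\,\theta(2x-1)\qquad
(x\in X_{\mathcal F}).
\]
This does not depend on $\mathcal F$. Indeed,
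$\theta(2x-1)=e_{S(\mathcal F)}\theta(2x-1)$ for $x\in X_{\mathcal F}$, and
$e_Ae_{A'}=0$ for distinct $A,A'\in\mathcal A$.

Let $c$ be a curve in $X$ and $R\in\N$. Choose $t_\eps\in[-R,R]$ where
$|c_\eps|$ is maximal, and choose $\mathcal F$ with
$c([t_\eps])\in X_{\mathcal F}$. Then $c(t)\in X_{\mathcal F}$ for all
$|t|\le R$, so $f_{\mathcal B}\circ c$ is a GSF on this interval. By the sheaf
property, $f_{\mathcal B}\circ c\in\gs(\R)$. Thus every $f_{\mathcal B}$ is
smooth along curves.

If $f_{\mathcal B}=[u_\eps(-)]$, evaluation at the points $e_A$ shows that
$\mathcal B$ consists of those $A\in\mathcal A$ along which $u_\eps(1)\to1$. So
$\mathcal B$ is determined by the real sequence $(u_{1/j}(1))_j$. There are
$2^{\cont}$ sets $\mathcal B$ and only $\cont$ such sequences. Hence some
$f_{\mathcal B}$ is not a GSF.
\end{example}

\section{A characterization without nets}

It is natural to try to replace representability in Thm.~\ref{thm:separate} by
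compatibility. Similarly, in Thm.~\ref{thm:Boman} one might assume that $f$ is
compatible and drop path connectedness. These two problems turn out to be the
same.

\begin{thm}\label{thm:equivalent}
The following statements are equivalent:
\begin{enumerate}
\item Every compatible map on a functionally compact set is representable.
\item On every $\sigma$-domain, the GSF are exactly the compatible maps that are
separately smooth.
\item On every $\sigma$-domain, the GSF are exactly the compatible maps that are
smooth along curves.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii) follows from Lemma~\ref{lem:represent}(ii) and
Thm.~\ref{thm:separate}, and (ii) $\Rightarrow$ (iii) from
Lemma~\ref{lem:lines}.

(iii) $\Rightarrow$ (i): Let $(K_\eps)$ be a compact net, let
$F:[K_\eps]\to\Rtil$ be compatible, and let $q\in\N$. Choose $m$ as in
Lemma~\ref{lem:uniform}(i). Let $Z_\eps\subseteq K_\eps$ be maximal among the
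subsets with mutual distances at least $\eps^m$, and let
$\pi_\eps:\R^n\to Z_\eps$ be a nearest point map. Let $\Omega_\eps$ be the union
of the open balls of radius $\eps^m/3$ centered in $Z_\eps$, and put
$X:=\sint{\Omega_\eps}\supseteq[Z_\eps]$.

Distinct balls are at least $\eps^m/3$ apart. Therefore
$f([x_\eps]):=F([\pi_\eps(x_\eps)])$ is a well-defined compatible map on $X$. If
$c$ is a curve in $X$ and $R\in\N$, then $c_\eps([-R,R])\subseteq\Omega_\eps$
for small $\eps$ by (S). Being connected, this set lies in a single ball. Thus
$f\circ c$ is constant, and (iii) gives $f=[u_\eps(-)]$.

Put $g_\eps^q:=u_\eps\circ\pi_\eps$. If $x_\eps\in K_\eps$ and
$y:=[\pi_\eps(x_\eps)]$, then $|[x_\eps]-y|\le\rho^m$ and
$[g_\eps^q(x_\eps)]=f(y)=F(y)$. Hence Lemma~\ref{lem:represent}(i) applies to
$F$.
\end{proof}

Under the continuum hypothesis (CH), statement (ii) fails on every
$\sigma$-domain.

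\begin{thm}\label{thm:CH}
Assume CH. Then there is a non-constant compatible map $F:\Rtil\to\Rtil$ with
$F(t+s)=F(t)$ for all $|s|\le1$. Moreover, every $\sigma$-domain carries a
compatible, locally constant map that is not a GSF.
\end{thm}

\begin{proof}
Enumerate all real sequences $(a_j)_{j\ge1}$ as $(a^\xi)_{\xi<\omega_1}$, with
$a^0_j=0$ and $a^1_j=j$. Put $E_k(\xi,\eta):=\{j\mid|a^\xi_j-a^\eta_j|\le k\}$.
We construct sets $R_\xi$ of positive integers such that
\begin{equation}\label{eq:coherent}
(R_\xi\mathbin{\triangle}R_\eta)\cap E_k(\xi,\eta)\text{ is finite for all }
\xi,\eta<\omega_1,\ k\in\N.
\end{equation}
Let $R_0:=\emptyset$ and $R_1:=\{1,2,\dots\}$, which is allowed since
$E_k(0,1)$ is finite. At stage $\xi\ge2$, enumerate the sets
$E_k(\xi,\eta)\cap R_\eta$ ($\eta<\xi$, $k\in\N$) as $(P_l)_{l\in\N}$, and the
sets $E_k(\xi,\eta)\setminus R_\eta$ as $(Q_l)_{l\in\N}$. We have
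$E_k(\xi,\eta)\cap E_{k'}(\xi,\zeta)\subseteq E_{k+k'}(\eta,\zeta)$, so each
$P_l\cap Q_{l'}$ is finite by the induction hypothesis. The set
\[
R_\xi:=\bigcup_{l\in\N}\bigl(P_l\setminus(Q_0\cup\dots\cup Q_l)\bigr)
\]
contains all but finitely many elements of each $P_l$, and only finitely many of
each $Q_l$. This gives \eqref{eq:coherent}.

For $t=[t_\eps]$, let $\xi$ be the index of the sequence $(t_{1/j})_j$, and put
$F(t):=e_{\{1/j\mid j\in R_\xi\}}$. By \eqref{eq:coherent}, a bounded change of
the sequence changes $R_\xi$ only by a finite set. So $F$ is well defined and
$F(t+s)=F(t)$ for $|s|\le1$. If $e_St=e_St'$, and $\xi,\eta$ are the
corresponding indices, then all but finitely many $j$ with $1/j\in S$ lie in
$E_1(\xi,\eta)$. Hence $e_SF(t)=e_SF(t')$. Finally, $F(0)=0\ne F(\rho^{-1})$.

Now let $\cball_M(y)\subseteq X$ and $f(x):=F(\rho^{-M-1}(x_1-y_1))$. This map
is compatible and locally constant, so $\partial_1f=0$. If $f=[u_\eps(-)]$, the
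mean value theorem for $u_\eps$ gives $z\in\cball_M(y)$ with
\[
F(\rho^{-1})-F(0)=f(y+\rho^Mv_1)-f(y)=\rho^M\partial_1f(z)=0,
\]
a contradiction.
\end{proof}

For the opposite direction we use Cohen forcing, for which we refer to
\cite{Kunen}. We need two cases of the $\Delta$-system lemma
(\cite[Ch.~II, \S1]{Kunen}). Among $\aleph_1$ finite sets there are $\aleph_1$
whose pairwise intersections all equal one set, called the root. The same holds
for $\cont^+$ countable sets, with a subfamily of size $\cont^+$.

\begin{lem}\label{lem:Cohen}
After adding $\kappa\ge\cont^+$ Cohen reals, the following holds. For every map
$\gamma:\N^\N\times\N^\N\to\N$ there are $N\in\N$ and $H\subseteq\N^\N$ such
that:
\begin{enumerate}
\item For all $a,a'\in H$, $j\ge N$ and $m\in\N$, there is $b\in\N^\N$ with
$b(j)=m$, $\gamma(a,b)\le N$ and $\gamma(a',b)\le N$.
\item For every infinite $Z\subseteq\N$ and every $z:Z\to\N$, some $a\in H$
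agrees with $z$ at infinitely many points.
\end{enumerate}
\end{lem}

\begin{proof}
We work in the ground model $V$ and put $\lambda:=\cont^+$. Conditions are
finite partial functions $p$ from $\kappa\times\N$ to $\N$. Let $\supp p$ be the
projection of the domain of $p$ to $\kappa$, and let $p|U$ be the restriction of
$p$ to $U\times\N$. The generic filter $G$ adds the reals $r_\xi\in\N^\N$,
$\xi<\kappa$. Suppose that $p_0$ forces $\dot\gamma$ to be a map as in the
statement. It suffices to find an extension of $p_0$ forcing the conclusion.

For $\beta<\lambda$ and $\alpha<\omega_1$, choose $q_{\beta\alpha}\supseteq p_0$
deciding $\dot\gamma(\dot r_\beta,\dot r_\alpha)$. Fix $\beta$. The
$\Delta$-system lemma and the pigeonhole principle give a countably infinite
$A_\beta\subseteq\omega_1$, a condition $t_\beta\supseteq p_0$ and a number
$N_\beta$ with the following properties:
\begin{enumerate}[label=(\alph*)]
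\item The sets $\supp q_{\beta\alpha}$ ($\alpha\in A_\beta$) form a
$\Delta$-system with root $R_\beta$, and $q_{\beta\alpha}|R_\beta=t_\beta$.
\item For $\alpha\in A_\beta$, the condition $q_{\beta\alpha}$ forces
$\dot\gamma(\dot r_\beta,\dot r_\alpha)\le N_\beta$, and it is undefined at
$(\alpha,j)$ for all $j\ge N_\beta$.
\end{enumerate}
There are only $\cont$ possible pairs $(A_\beta,N_\beta)$. So there is
$B\subseteq\lambda$ of size $\lambda$ on which this pair has a constant value
$(A,N)$. Shrinking $B$, we may assume that the countable sets
\[
W_\beta:=\bigcup_{\alpha\in A}\supp q_{\beta\alpha}\qquad(\beta\in B)
\]
form a $\Delta$-system with root $W$. The families
$(q_{\beta\alpha}|W)_{\alpha\in A}$ and the conditions $t_\beta|W$ take at most
$\cont$ values. Shrinking $B$ once more, still to a set of size $\lambda$, we
may assume that they do not depend on $\beta$. Put $t:=t_\beta|W$. Then
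$t\supseteq p_0$, and
\begin{equation}\label{eq:union}
q_{\beta\alpha}\cup q_{\beta'\alpha}\text{ is a condition for all }
\beta,\beta'\in B,\ \alpha\in A.
\end{equation}
We show that $t$ forces (i) and (ii) for $N$ and
$H:=\{r_\beta\mid\beta\in B,\ t_\beta\in G\}$.

(i): Let $\beta,\beta'\in B$, $p\supseteq t_\beta\cup t_{\beta'}$, $j\ge N$ and
$m\in\N$. By (a), all but finitely many $\alpha\in A$ are such that $\supp p$ is
disjoint from
\[
\{\alpha\}\cup(\supp q_{\beta\alpha}\setminus R_\beta)
\cup(\supp q_{\beta'\alpha}\setminus R_{\beta'}).
\]
For such an $\alpha$, (a), (b) and \eqref{eq:union} show that
\[
p\cup q_{\beta\alpha}\cup q_{\beta'\alpha}\cup\{((\alpha,j),m)\}
\]
is a condition. It forces that $b=r_\alpha$ is as required for $a=r_\beta$ and
$a'=r_{\beta'}$. Since $p$ was arbitrary, (i) follows by density.

(ii): Let $p\supseteq t$ force that $\dot z$ is a function as in (ii). By the
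countable chain condition, we may assume that the name $\dot z$ involves only
coordinates in a countable set $U\supseteq\supp p$. The sets
$W_\beta\setminus W$ are pairwise disjoint, so there is $\beta\in B\setminus U$
with $(W_\beta\setminus W)\cap U=\emptyset$. Then $p\cup t_\beta$ is a condition
forcing $r_\beta\in H$. As $\beta\notin U$, the real $r_\beta$ is Cohen generic
over $V[G|U]$, which contains $z$. It therefore agrees with $z$ infinitely
often. Again the claim follows by density.
\end{proof}

This partition property allows us to assemble a representing net from the values
of a compatible map.

\begin{thm}\label{thm:independence}
The statements of Thm.~\ref{thm:equivalent} are false under CH, and true after
adding at least $\cont^+$ Cohen reals to any model of ZFC. Hence they are
independent of ZFC, provided that ZFC is consistent. The same holds for the
statement that every compatible map $\Rtil\to\Rtil$ with derivative zero is
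constant.
\end{thm}

\begin{proof}
The assertions under CH follow from Thm.~\ref{thm:CH}. We now work in the Cohen
extension and prove Thm.~\ref{thm:equivalent}(i). Let $(K_\eps)$ be a compact
net, let $f:[K_\eps]\to\Rtil$ be compatible, and let $q\in\N$. Choose maps
$p_\eps:\N\to K_\eps$ with dense range, and put
$I_j:=(\frac1{j+2},\frac1{j+1}]$. For $a\in\N^\N$ define
\[
x^a_\eps:=p_\eps(a(j))\quad(\eps\in I_j),\qquad x^a:=[x^a_\eps],
\]
and choose a representative $(w^a_\eps)$ of $f(x^a)$.

The nets $(x^a_\eps)$ and $(x^b_\eps)$ agree on the union of those $I_j$ for
which $a(j)=b(j)$. By compatibility there is $\gamma(a,b)\in\N$ such that
\begin{equation}\label{eq:gamma}
|w^a_\eps-w^b_\eps|\le\eps^q\quad\text{whenever }j\ge\gamma(a,b),\
a(j)=b(j),\ \eps\in I_j.
\end{equation}
Take $N$ and $H$ from Lemma~\ref{lem:Cohen}. Suppose that $a,a'\in H$, $j\ge N$
and $a(j)=a'(j)$. Part (i) of that lemma gives a common $b$ to which
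\eqref{eq:gamma} applies, so $|w^a_\eps-w^{a'}_\eps|\le2\eps^q$ on $I_j$. For
$\eps\in I_j$ and $m\in\N$, put $h_\eps(m):=w^a_\eps$ for some $a\in H$ with
$a(j)=m$, and $h_\eps(m):=0$ if there is no such $a$. Then
\begin{equation}\label{eq:h}
|w^a_\eps-h_\eps(a(j))|\le2\eps^q\qquad(a\in H,\ j\ge N,\ \eps\in I_j).
\end{equation}

Let $(m_\eps)$ be any net in $\N$, $x:=[p_\eps(m_\eps)]$ and $f(x)=[w_\eps]$. We
claim that
\begin{equation}\label{eq:approx}
|w_\eps-h_\eps(m_\eps)|\le3\eps^q\quad\text{for small }\eps.
\end{equation}
Otherwise this inequality fails at points $\eps_j\in I_j$ for all $j$ in an
infinite set $Z$. By Lemma~\ref{lem:Cohen}(ii) there are $a\in H$ and an
infinite $Z'\subseteq Z$ with $a(j)=m_{\eps_j}$ for $j\in Z'$. For
$S:=\{\eps_j\mid j\in Z'\}$ we have $e_Sx=e_Sx^a$. By compatibility,
$|w_\eps-w^a_\eps|\le\eps^q$ for small $\eps\in S$. Together with \eqref{eq:h},
this contradicts the choice of the $\eps_j$ and proves \eqref{eq:approx}.

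Finally, choose $\mu_\eps:K_\eps\to\N$ with
$|p_\eps(\mu_\eps(z))-z|\le\exp(-1/\eps)$ for all $z\in K_\eps$. If
$x_\eps\in K_\eps$, then \eqref{eq:approx} with $m_\eps=\mu_\eps(x_\eps)$ gives
\[
\bigl|f([x_\eps])-[h_\eps(\mu_\eps(x_\eps))]\bigr|\le3\rho^q.
\]
Since $q$ was arbitrary, $f$ is representable by Lemma~\ref{lem:represent}(i).

For the last statement, a compatible map $\Rtil\to\Rtil$ with derivative zero is
separately smooth. In the Cohen extension it is therefore a GSF, by
Thm.~\ref{thm:equivalent}(ii). The mean value theorem for a defining net shows
that it is constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFJ} J.~Aragona, R.~Fernandez, S.~O.~Juriaans, A discontinuous
Colombeau differential calculus, \emph{Monatsh. Math.} 144 (2005), 13--29.

\bibitem{BHL} J.~Bergfalk, M.~Hru\v{s}\'ak, C.~Lambie-Hanson, Simultaneously
vanishing higher derived limits without large cardinals, \emph{J. Math. Log.} 23
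(2023).

\bibitem{Boman} J.~Boman, Differentiability of a function and of its
compositions with functions of one variable, \emph{Math. Scand.} 20 (1967),
249--268.

\bibitem{C} J.-F.~Colombeau, \emph{New generalized functions and multiplication
of distributions}, North-Holland, 1984.

\bibitem{DFV} B.~De Bondt, I.~Farah, A.~Vignati, Trivial isomorphisms between
reduced products, arXiv:2307.06731.

\bibitem{DV} B.~De Bondt, A.~Vignati, A metric lifting theorem,
arXiv:2411.11127.

\bibitem{GK} P.~Giordano, M.~Kunzinger, A convenient notion of compact set for
generalized functions, arXiv:1411.7292.

\bibitem{GKV} P.~Giordano, M.~Kunzinger, H.~Vernaeve, Strongly internal sets and
generalized smooth functions, arXiv:1402.3534.

\bibitem{Topos} P.~Giordano, M.~Kunzinger, H.~Vernaeve, A Grothendieck topos of
generalized functions I: basic theory, \emph{Dissertationes Math.} (2024),
arXiv:2101.04492.

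\bibitem{GKOS} M.~Grosser, M.~Kunzinger, M.~Oberguggenberger, R.~Steinbauer,
\emph{Geometric theory of generalized functions with applications to general
relativity}, Kluwer, 2001.

\bibitem{Kamo} S.~Kamo, Almost coinciding families and gaps in
$\mathcal P(\omega)$, \emph{J. Math. Soc. Japan} 45 (1993), 357--368.

\bibitem{KM} A.~Kriegl, P.~W.~Michor, \emph{The convenient setting of global
analysis}, Amer. Math. Soc., 1997.

\bibitem{Kunen} K.~Kunen, \emph{Set theory. An introduction to independence
proofs}, North-Holland, 1980.

\bibitem{LZ} C.~Lambie-Hanson, A.~Zucker, Polish space partition principles and
the Halpern--L\"auchli theorem, arXiv:2209.04859.

\bibitem{MP} S.~Marde\v{s}i\'c, A.~V.~Prasolov, Strong homology is not additive,
\emph{Trans. Amer. Math. Soc.} 307 (1988), 725--744.

\bibitem{OV} M.~Oberguggenberger, H.~Vernaeve, Internal sets and internal
functions in Colombeau theory, \emph{J. Math. Anal. Appl.} 341 (2008), 649--659.

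\end{thebibliography}

\end{document}
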